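# Exponential decay of the heat current correlation induced by asymmetry in weakly stochastic momentum conserving lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an asymmetric potential turns the power-law decay of the heat current correlation into exponential decay. The setting is a one-dimensional lattice at low temperature $T$, perturbed by random collisions that conserve energy and momentum and have a small rate $\gamma$. The Fermi-Pasta-Ulam-$\alpha$-$\beta$ and Lennard-Jones potentials are included. In a joint limit of small $T$ and $\gamma$, the correlation converges weakly to a multiple of $t^{-1/4}e^{-32g\alpha^2T\gamma t}$, where $\alpha$ is the cubic coefficient of the potential and $g>0$ is explicit. On this time scale the Green-Kubo integral saturates, at a value proportional to $|\alpha|^{-3/2}$, if and only if $\alpha\ne0$.

---

Linear response theory expresses the heat conductivity through the equilibrium fluctuations of the total heat current $J$. For $N$ particles, the conductivity accumulated up to time $t$ is

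$$
\kappa(t)=\int_0^t\Big(1-\frac{t'}{t}\Big)C(t')\,dt',\qquad C(t)=\frac{\mathbb E\,[J(t)J(0)]}{NT^2},\tag{1}
$$

with $N\to\infty$ taken first. For one-dimensional momentum conserving lattices, fluctuating hydrodynamics predicts a nonintegrable power-law tail of $C$, so that $\kappa(t)$ diverges [1].

Chen, Zhang, Wang and Zhao [2] found in simulations that asymmetric potentials behave differently. For the Fermi-Pasta-Ulam-$\alpha$-$\beta$ (FPU-$\alpha$-$\beta$) and Lennard-Jones (L-J) lattices they saw a nearly exponential decay, which becomes faster as the asymmetry grows. They conjectured that thermal expansion is responsible, and left open how the decay depends on the degree of asymmetry. Later simulations indicate that the power law returns on much larger scales [3]. The intermediate regime has been attributed to the nearby Toda lattice, by a scaling argument supported by numerics [4]. It is also seen in the Toda lattice with weak conservative noise [4,5].

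The rigorous results known to us do not describe this regime. Power-law tails or divergence have been proved for harmonic and exponential interactions with conservative noise [6], and for the phonon Boltzmann equation of the FPU-$\beta$ lattice [7]. With noise of fixed strength, a weak quartic term leaves the harmonic behavior unchanged [8], and a weak cubic term leads to stochastic Burgers equations [9]. The Toda integrals are adiabatic invariants of the cold FPU lattice [10], but this does not determine how they relax.

In this paper we derive the exponential decay from the microscopic dynamics, together with its rate and prefactor. The rate is proportional to the square of the thermal expansion coefficient, which confirms the conjecture of [2] in our setting. There are two restrictions. We add collisions whose rate tends to zero with the temperature, so the purely Hamiltonian problem is not settled. Also, the theorem is a scaling limit, and it does not exclude a hydrodynamic tail at later times.

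Our models are rings of $N$ particles with momenta $p_x$ and bond elongations $r_x$, which obey

$$
\dot r_x=p_{x+1}-p_x,\qquad \dot p_x=U'(r_x)-U'(r_{x-1}),
$$

$$
U(r)=\tfrac12r^2-\tfrac\alpha3r^3+\tfrac\beta4r^4+O(r^5).\tag{2}
$$

The external pressure is included in $U$. We assume that $U$ is smooth on an interval $(a,\infty)$, with $-\infty\le a<0$, and is positive except at $0$. It tends to infinity at both ends, grows at least linearly, and satisfies $|U'|\le C(1+U)^C$.

This covers the FPU potential of [2] at zero pressure for $|\alpha|<3/\sqrt2$. After a choice of units it also covers the L-J potentials at any positive pressure. The equilibrium state is the product measure with weights $e^{-(p_x^2/2+U(r_x))/T}$. In it $\mathbb E\,r_x=\alpha T+o(T)$, so $\alpha$ is the thermal expansion coefficient. The heat current is

$$
J=-\tfrac12\sum_x(p_x+p_{x+1})\,U'(r_x).
$$

To define the collisions, let $m$ be a finitely supported real sequence and put $w=\Delta m$, where $\Delta$ is the lattice Laplacian. Assume that $\sum m_t\neq0$, that $\sum w_t^2=1$, and that the Fourier transform $\hat w(k)$ has no zero in $0<|k|\le\pi$. Independently for each $x$, at rate $\gamma$, we apply the reflection

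$$
R_x:\quad p_{x+t}\mapsto p_{x+t}-2w_td_x,\qquad d_x=\sum_tw_tp_{x+t}.
$$

It conserves energy, momentum and the equilibrium measure. Two constants will enter the result:

$$
b=2\Big(\sum m_t\Big)^2,\qquad g=\sum m_t^2-\Big(\sum m_tw_t\Big)^2+\tfrac14\sum(m_t+m_{t+1})^2>0 .
$$

The simplest rule is $w=(1,-2,1)/\sqrt6$. It reverses the velocity of a particle relative to the mean velocity of its two neighbors, and has $b=1/3$ and $g=5/36$.

Put $\Lambda=32g\alpha^2$, and define

$$
c_T(\tau)=T^{-1/4}C\Big(\frac{\tau}{\gamma T}\Big),\qquad c(\tau)=\frac{\Gamma(1/4)}{4\pi}\,(b\tau)^{-1/4}e^{-\Lambda\tau}.\tag{3}
$$

Let $\mathcal I_T(s)$ and $\mathcal I(s)$ be their Laplace transforms, so that

$$
\mathcal I(s)=\int_{\mathbb R}\frac{dk}{2\pi}\,\frac1{s+\Lambda+bk^4}=\frac{(s+\Lambda)^{-3/4}}{2^{3/2}b^{1/4}}.
$$

**Theorem.** *There is $\nu>0$ such that the following holds for every $s>0$, when first $N\to\infty$ and then $T\to0$ with $\gamma=\gamma(T)>0$.*

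*(i) If $\gamma=o(T^{1/4})$, then $\limsup\mathcal I_T(s)\le\mathcal I(s)$.*

*(ii) If $\gamma\ge T^{1/4+\nu}$, then $\liminf\mathcal I_T(s)\ge\mathcal I(s)$.*

*(iii) If both conditions hold, then $\int_0^\tau\varphi\,c_T\to\int_0^\tau\varphi\,c$ for every $\tau>0$ and every $\varphi\in C^2[0,\tau]$ with $\varphi(\tau)=0$. In particular,*

$$
\gamma T^{3/4}\,\kappa\Big(\frac\tau{\gamma T}\Big)\longrightarrow\int_0^\tau\Big(1-\frac{\tau'}\tau\Big)c(\tau')\,d\tau'.\tag{4}
$$

For $\alpha=0$ the limiting correlation is a pure power law, and the right side of (4) grows as $\tau^{3/4}$. For every $\alpha\neq0$ it converges as $\tau\to\infty$. With the three-particle rule, the decay rate and the plateau conductivity are

$$
\frac{40}9\,\alpha^2T\gamma\qquad\text{and}\qquad\frac{3^{1/4}}{2^{3/2}\gamma}\Big(\frac{40}9\,\alpha^2T\Big)^{-3/4}.
$$

Neither depends on $\beta$. The bound (i) holds however weak the collisions are.

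The mechanism is related to the damping of sound described by Akhiezer [11], which has been used to estimate the viscosity of FPU lattices [12]. Heuristically, thermal phonons of wavenumber $q\in(0,2\pi)$ and energy density $e_q$ exert a pressure $\alpha e_q$ and move with velocity $\cos(q/2)$. The field that travels at the speed of sound is therefore

$$
p-r+\alpha\int_0^{2\pi}\frac{dq}{2\pi}\,\frac{e_q}{1-\cos(q/2)}.\tag{5}
$$

The collisions conserve the first two terms but not the third. This damps the long waves, which carry the power-law tail, at a rate that does not depend on their wavelength.

We now give the proof, which does not rely on this picture. It uses test functions for the resolvent, as in [6,13].

Put $\epsilon=\sqrt T$ and $\ell=\epsilon^{-1/2}$, and measure $p$ and $r$ in units of $\epsilon$. The $p_x$ are then standard Gaussians. By Laplace's method, the moments of $r_x$ are Gaussian up to $O(\epsilon)$. The force has mean zero and satisfies, in every $L^q$,

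$$
f_x=\epsilon^{-1}U'(\epsilon r_x)=r_x-\alpha\epsilon r_x^2+\beta\epsilon^2r_x^3+O(\epsilon^3).
$$

The generator is $\mathcal A+\gamma\mathcal S$. Here $\mathcal A=\mathcal A_0+\epsilon\mathcal A_1+O(\epsilon^2)$ is the skew-adjoint Liouville operator, and $\mathcal SX=\sum_x(X\circ R_x-X)$. Even and odd refer to $p\mapsto-p$. The operator $\mathcal S$ preserves this parity, and $\mathcal A$ reverses it.

For extensive observables write $\langle X,Y\rangle=N^{-1}\mathrm{Cov}(X,Y)$, with norm $\|X\|$, and set

$$
\mathcal D(X)=-\langle X,\mathcal SX\rangle,\qquad |X|^2=s\|X\|^2+\epsilon^{-2}\mathcal D(X),\qquad \|X\|_*^2=\|X\|^2+\mathcal D(X).
$$

Error terms refer to $\|\cdot\|$ for extensive observables, and to $L^q$ for observables attached to a site.

Let $\mathcal J=\sqrt\ell\,J$, and let $u$ solve $su-\epsilon^{-2}\mathcal Su-(\gamma\epsilon^2)^{-1}\mathcal Au=\mathcal J$. Then $\mathcal I_T(s)=\langle\mathcal J,u\rangle=|u|^2$, and every test function $G$ satisfies

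$$
\big|\langle G,\mathcal J\rangle-(\gamma\epsilon^2)^{-1}\langle\mathcal AG,u\rangle\big|\le|G|\,|u|.\tag{6}
$$

If the $X_x$ are translates of one function with $X_x\circ R_x=-X_x$, then $\mathbb E[X_xv]=\frac12\mathbb E[X_x(v-v\circ R_x)]$. Hence

$$
\Big\langle\sum_xX_x,\,v\Big\rangle^2\le\tfrac12\,\mathbb E[X_0^2]\;\mathcal D(v).\tag{7}
$$

All static estimates come from one counting argument. A *local variable* depends on boundedly many neighboring sites and has moments bounded uniformly in $\epsilon$. A translation invariant kernel is *localized* if it is $O((1+\delta/\ell)^{-q})$ for every $q$, where $\delta$ is the diameter of the set of its arguments. Kernels are defined on $\mathbb Z$ and periodized. Terms that wind around the ring vanish as $N\to\infty$.

**Lemma 1.** *Let $\rho^0,\dots,\rho^n$ be local variables with means $O(\ell^{-1/2})$, let $K$ be localized, and put $X_x=\sum_yK(x,y_1,\dots,y_n)\rho^1_{y_1}\cdots\rho^n_{y_n}$. Then*

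$$
X_x=O(\ell^{n/2}),\qquad \Big\|\sum_x\rho^0_xX_x\Big\|=O(\ell^{n/2}),\qquad \mathbb E[\rho^0_xX_x]=O(\ell^{(n-1)/2}).
$$

*Proof.* Expand an even moment, the variance or the mean, and group the indices into clusters with overlapping supports. The expectation factorizes over clusters. Each cluster has $O(\ell)$ positions, and an isolated index contributes a factor $O(\ell^{-1/2})$. Thus each index costs at most $\ell^{1/2}$, and fixing one index gains $\ell^{-1}$. In the variance only overlapping pairs of products survive, and the factor $1/N$ fixes one index. ∎

We apply this repeatedly to bilinear sums

$$
B_K(\rho,\rho')=\sum_{x,y}K(y-x)\,\rho_y\,\rho'_x,
$$

where $\ell^{1/2}K$ and $\ell^{3/2}\nabla K$ are localized and $\sum K=0$. Constants in $\rho$ and $\rho'$ drop out, and $\|B_K\|_*=O(1)$. For polynomials let $\|\rho\|_0^2=\sum_x\mathrm{Cov}_0(\rho_0,\rho_x)$, computed in the Gaussian measure. Then

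$$
\|B_K(\rho,\rho')\|^2\le C\,\|\rho\|_0^2\,\|\rho'\|_0^2+O(\ell^{-1}).\tag{8}
$$

Indeed, in the cumulant expansion the two pairings between the copies of $B_K$ give the first term. The fourth cumulant gives $O(\ell^{-1})$.

If $\sum_x\rho_x$ is conserved by $\mathcal A_0$, then $\mathcal A_0\rho$ is a lattice gradient. Summation by parts gives

$$
\mathcal AB_K(\rho,\chi)=B_K(\rho,\mathcal A_0\chi)+O(\ell^{-1}).\tag{9}
$$

For polynomials of a given degree, the constants in these error terms grow at most polynomially in the range and the coefficients.

The lower bound needs an almost conserved observable that contains the cloud in (5). We obtain it from the perturbation determinant of the Toda lattice, in the manner of [14]. Put

$$
\sigma=s+\Lambda,\qquad h=\alpha\epsilon,\qquad \xi_x=\frac{e^{-hr_x}-1}{h},
$$

with $\xi_x=-r_x$ if $h=0$. Define

$$
\mu=\epsilon\sqrt{\frac{\sigma}{16b}},\qquad\theta=\frac{\epsilon^2\sqrt\ell}{16b\mu},\qquad \phi(t)=\theta\,\mathrm{Im}\,\frac{e^{-2\zeta|t|}}{\sinh\zeta},
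$$

where $\sinh^2\zeta=-i\mu$, $\mathrm{Re}\,\zeta>0$ and $\zeta$ is small. Then $|\zeta|\asymp\mathrm{Re}\,\zeta\asymp\ell^{-1}$ and $\theta\asymp\ell^{-3/2}$. Summing a geometric series over half-integer $t$ gives

$$
\hat\phi(k)=\frac{\epsilon^2\sqrt\ell\,\cos(k/2)}{\sigma\epsilon^2+16b\sin^4(k/2)}.\tag{10}
$$

Thus $\sqrt\ell\,\phi(\ell x)\to\phi_0(x)$, where $\hat\phi_0(k)=(\sigma+bk^4)^{-1}$. Finally, introduce

$$
\Phi^p_x=\sum_y\phi(y-x)\,p_y,\qquad \Phi^r_x=\sum_y\phi(y+\tfrac12-x)\,\xi_y,
$$

$$
y_x=\sum_tm_t\Big[p_{x+t}-\tfrac12(r_{x+t-1}+r_{x+t})\Big]-d_x\sum_tm_tw_t .
$$

Split $y_x=y^p_x+y^r_x$ into its momentum and elongation parts. This variable is independent of $d_x$, and $\mathbb E\,y_x^2\to g$.

**Lemma 2.** *There is an odd observable $F=\sum_xp_x\Phi^r_x+O(\ell^{-1/2})$ with $F-F\circ R_x=2d_xY_x$, where*

$$
Y_x=\sum_tw_t\Phi^r_{x+t}-4h\,(y^p_x\Phi^p_x+y^r_x\Phi^r_x)+o(\epsilon).\tag{11}
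$$

*It satisfies $\langle F,\mathcal J\rangle\to\mathcal I(s)$ and $|F|^2\to\mathcal I(s)$. With $\beta'=\beta-\frac23\alpha^2$ and $K(t)=\ell\,[\phi(t-\frac12)-\phi(t+\frac12)]$,*

$$
\mathcal AF=\beta'\epsilon^2\ell^{-1}B_K(r,\,r^3-3r)+O(\epsilon^2\ell^{-3/2}).\tag{12}
$$

*Proof.* Let $\mathsf L_0$ be the adjacency matrix of the ring. Let $\mathsf V$ be symmetric and tridiagonal, with $\mathsf V_{xx}=2p_x$ and $\mathsf V_{x,x+1}=\xi_x$. Flaschka's theorem [15] says that the spectrum of $\mathsf L_0+h\mathsf V$ is conserved by the flow $\mathcal A^{\rm To}$ with force $f^{\rm To}=(1-e^{-2hr})/2h$. In the coordinates $(p,\xi)$ this flow is

$$
\dot\xi_x=(1+h\xi_x)(p_x-p_{x+1}),\qquad \dot p_x=\xi_{x-1}-\xi_x+\tfrac h2(\xi_{x-1}^2-\xi_x^2).
$$

We write it as $\mathcal X_1+h\mathcal X_2$. Put

$$
\mathsf G=(2\cosh\zeta-\mathsf L_0)^{-1},\qquad \mathsf G_{xy}=\frac{e^{-\zeta|x-y|}}{2\sinh\zeta},\qquad P_n=\frac1n\mathrm{Tr}\,(\mathsf{GV})^n.
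$$

Expanding $\log\det(2\cosh\zeta-\mathsf L_0-h\mathsf V)$ in $h$ gives $\mathcal X_1P_1=0$ and $\mathcal X_1P_{n+1}+\mathcal X_2P_n=0$. Define

$$
F_n=\theta\,h^{n-2}\,\mathrm{Im}(P_n\sinh\zeta),\qquad F=\text{odd part of }\sum_{n=2}^{10}F_n .
$$

Direct differentiation gives $\partial_{p_x}F_2=\Phi^p_x+\Phi^r_x$, and the odd part of $F_2$ is $\sum p_x\Phi^r_x$. Both $\mathsf G/\ell$ and $\nabla\mathsf G$ are localized. Lemma 1 therefore gives

$$
\|F_n\|,\ \ \partial_{p_x}F_n=O(\ell^{1-n/2}),\qquad \nabla\partial_{p_x}F_n=O(\ell^{-n/2}).\tag{13}
$$

For (11), use $\partial_{p_x}P_n=2(\mathsf G(\mathsf{VG})^{n-1})_{xx}$ and $\Delta\mathsf G=(2\cosh\zeta-2)\mathsf G-1$. By the product rule,

$$
\Delta\partial_{p_x}F_n=-4\theta h^{n-2}\,\mathrm{Im}\big[(\mathsf{VG})^{n-1}_{xx}\sinh\zeta\big]+O(\ell^{-1-n/2}).
$$

The first term is $O(\ell^{-(n+1)/2})$, so the whole expression is $o(\epsilon)$ for $n\ge4$. For $n=3$, replace $(\mathsf{GVG})_{x\pm1,x}$ by $(\mathsf{GVG})_{xx}$, at a relative cost $\ell^{-1}$. This yields

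$$
\Delta\partial_{p_x}F_3=-4h\big[p_x+\tfrac12(\xi_{x-1}+\xi_x)\big](\Phi^p_x+\Phi^r_x)+o(\epsilon).
$$

Now $Y_x$ is the average of $\sum_tm_t\Delta\partial_{p_{x+t}}F$ along the segment from $p$ to $R_xp$. This average is bounded in $L^q$ on polynomials of bounded degree in the independent Gaussian $d_x$. It removes the terms odd in $d_x$, which turns the sum of the square brackets, weighted by $m_t$, into $y_x+o(1)$. Taking the odd part of $F_3$ leaves the even part of $y_x(\Phi^p_x+\Phi^r_x)$. This proves (11).

The coefficients of the fields $\Phi^p$, $\Phi^r$ and $\epsilon^{-1}\sum w_t\Phi^r_{x+t}$ tend to zero uniformly. These fields are thus asymptotically independent of $y_x$ and $d_x$. Since $\mathcal D(F)=2\,\mathbb E[d_0^2Y_0^2]$, (10) and (11) give

$$
|F|^2\to\int\frac{dk}{2\pi}\,(s+bk^4+32g\alpha^2)\,\hat\phi_0^{\,2}=\mathcal I(s).
$$

Gaussian integration by parts gives $\langle F_n,\mathcal J\rangle=-\frac12\sqrt\ell\,\mathbb E[(f_{-1}+f_0)\partial_{p_0}F_n]$. For $n\ge3$ this is $O(\ell^{1-n/2})$, by the last estimate of Lemma 1. For $n=2$ it tends to $\phi_0(0)=\mathcal I(s)$.

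It remains to prove (12). The odd part of $P_1$ is a multiple of the conserved total momentum. Hence $\mathcal A^{\rm To}F$ telescopes to a single term, the even part of $h\mathcal X_2F_{10}$. By Lemma 1 this is $O(\epsilon\ell^{-4})=O(\epsilon^2\ell^{-2})$. Furthermore,

$$
(\mathcal A-\mathcal A^{\rm To})F=\sum_x(f_x-f^{\rm To}_x)(\partial_{p_x}-\partial_{p_{x+1}})F,\qquad f-f^{\rm To}=\beta'\epsilon^2r^3+O(\epsilon^3).
$$

By the kernel bounds behind (13), the terms with $n\ge3$ are $O(\epsilon^2\ell^{-3/2})$. The term $n=2$ gives $\beta'\epsilon^2\ell^{-1}B_K(r,r^3)$, up to a smaller error. The kernel $K$ has the required regularity because $\Delta\phi(t)=4\theta\,\mathrm{Im}(e^{-2\zeta|t|}\sinh\zeta)$ at half-integer $t$. It is odd, so $B_K(r,r)=0$. ∎

*Proof of (ii).* We remove most of the leading term in (12). Let $H=r^3-3r$ and $H_t=e^{t\mathcal A_0}H$. In terms of the Bessel functions $\mathsf J_n$,

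$$
\langle H_t,H\rangle_0=6\sum_x\mathsf J_{2x}(2t)^3=O(t^{-1/3}),
$$

because $\sum_n\mathsf J_n^2=1$ and $\sup_n|\mathsf J_n(2t)|=O(t^{-1/3})$. With $\chi=-\int_0^{t_0}(1-t/t_0)H_t\,dt$, the difference $H-\mathcal A_0\chi$ is the average of $H_t$ over $[0,t_0]$. Therefore $\|H-\mathcal A_0\chi\|_0=O(t_0^{-1/6})$. Truncating the Bessel sums at order $4t_0$ makes $\chi$ a local polynomial, with an exponentially small error.

Put $F'=F-\beta'\epsilon^2\ell^{-1}B_K(r,\chi)$. By (8), (9) and (12),

$$
\|\mathcal AF'\|\le C\epsilon^2\ell^{-1}\big(t_0^{-1/6}+t_0^C\ell^{-1/2}\big).
$$

Choose $t_0$ to be a small power of $\ell$. Then $\|\mathcal AF'\|=o(\epsilon^2\ell^{-1-4\nu})$ for some $\nu>0$. Under the hypothesis of (ii) this is $o(\gamma\epsilon^2)$. The correction does not change the limits of $|F|$ and $\langle F,\mathcal J\rangle$. So (6) with $G=F'$ gives $\mathcal I(s)\le(\sqrt{\mathcal I(s)}+o(1))\,|u|+o(1)$. ∎

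For the upper bound we must show that the sound waves cannot avoid this damping. Call a family $v=v(T,N)$ *admissible* if it is odd, $|v|=O(1)$, and

$$
|\langle\mathcal AG,v\rangle|\le o(\epsilon/\ell)\,\|G\|_*
$$

uniformly in $G$. Write $X\equiv X'$ if $\langle X-X',v\rangle\to0$ for every admissible $v$. Even observables are then $\equiv0$.

There are two admissible families that matter. One is $F$, by (12). The other, when $\gamma=o(1/\ell)$, is the odd part of $u/|u|$. To see this, apply (6) to the even part of $G$, which is orthogonal to $\mathcal J$, and use $|G|\le C\epsilon^{-1}\|G\|_*$.

**Lemma 3.** *Let $\rho$ be a fixed local polynomial whose sum is conserved by $\mathcal A_0$. Let $\rho'$ be a fixed local Wick polynomial of degree two or three, and put $e=(p^2+r^2)/2$. Then*

$$
B_K(\rho,\rho')\equiv\langle\rho',e\rangle_0\,B_K(\rho,e).
$$

*Proof.* Use the variables $\eta_{2x}=p_x$ and $\eta_{2x+1}=-r_x$ of [16], for which $\mathcal A_0\eta_j=\eta_{j-1}-\eta_{j+1}$. On Wick polynomials of degree $n$, with the norm $\|\cdot\|_0$, $\mathcal A_0$ is multiplication by $-2i\sum\sin\vartheta_i$ on the set $\sum\vartheta_i\in\pi\mathbb Z$.

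For $n=3$ its kernel is trivial. For $n=2$ its kernel consists of the quadratic forms in $\eta$ given by convolution operators $M$. Suppose that such a form is orthogonal to every $d_0Y$ with $Y$ local, linear and independent of $d_0$. Then $Mw$ is parallel to $w$, where $w$ is placed on the even sites. Since $\hat w\ne0$ almost everywhere, $M$ is a scalar. Consequently

$$
\rho'=\langle\rho',e\rangle_0\,e+\mathcal A_0\chi+d\,Y+\varrho,
$$

with local $\chi$ and $Y$, and with $\|\varrho\|_0$ arbitrarily small.

The contribution of $\varrho$ is small by (8), and that of $\mathcal A_0\chi$ is $\equiv0$ by (9). In the term with $d_xY_x$, symmetrize the factor $\sum_yK(y-x)\rho_y$ under $R_x$, at a cost $O(\ell^{-1/2})$. Then (7) bounds its pairing with $v$ by $C\sqrt{\mathcal D(v)}=O(\epsilon)$. ∎

For a real even Schwartz function $\psi$ and real $x$, define the right-moving sound field and its share of the heat current by

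$$
A(x)=\ell^{-1/2}\sum_j\psi\Big(\frac{j/2-x}\ell\Big)\eta_j=A^p(x)+A^r(x),\qquad J_\psi=\sum_xp_xA^r(x).
$$

Here $A^p$ and $A^r$ collect the even and odd $j$. We have $\|J_\psi\|\to\|\psi\|_2$.

**Lemma 4.** *If $\hat\psi\ge0$ is smooth and compactly supported away from $0$, then*

$$
\epsilon^{-1}W\equiv-4g\alpha\,J_\psi,\qquad W=\sum_xd_x\,y_x\,A(x).
$$

*Proof.* Write $X\simeq0$ if $\epsilon^{-1}X\equiv c_0J_\psi$ for some constant $c_0$ independent of $\epsilon$. We first show that $W\simeq0$. The idea is to multiply one conserved density by the primitive of another, as in the bilocal identity of [17].

Let $\tilde A$ be the primitive of $A$ whose profile is a Schwartz function. Then $\tilde A=O(\ell)$, and each derivative in $x$ gains a factor $\ell^{-1}$. All kernels below have sum zero, by the support condition on $\hat\psi$. Put $A_a=A(\cdot+a)$ and

$$
Q^\pm_n[A]=\sum_j(\pm1)^j\,A\big(\tfrac j2+\tfrac n4\big)\,\eta_j\eta_{j+n},
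$$

so that $Q^\pm_{-n}=(\pm1)^nQ^\pm_n$. The equation for $\eta$ gives the exact identity

$$
\mathcal A_0Q_n^\pm[A]=Q^\pm_{n+1}[\pm A_{1/4}-A_{-1/4}]+Q^\pm_{n-1}[A_{1/4}\mp A_{-1/4}]+Q^\pm_n[A_{-1/2}-A_{1/2}].\tag{14}
$$

The harmonic invariants have local cubic corrections. Indeed,

$$
\mathcal A_1\sum_j\eta_j\eta_{j+n}=\alpha(D_{n+1}-D_{n-1}),\qquad D_k=\sum_{j\ \rm odd}\eta_j^2(\eta_{j+k}-\eta_{j-k}).
$$

For $k>0$, the same sum over all $j$ equals $-\frac13\mathcal A_0\sum_j(\eta_{j+1}+\dots+\eta_{j+k})^3$. The substitution $\eta_j\to(-1)^j\eta_j$ reverses $\mathcal A_0$ and handles the alternating sum. Hence there is a local homogeneous cubic $\chi^{(n)}$ with $\mathcal A_1\sum\eta_j\eta_{j+n}+\mathcal A_0\sum\chi^{(n)}_x=0$.

Now take the test functions

$$
G=Q_n^+[\tilde A]+\epsilon\sum_x\tilde A(x)\chi_x^{(n)}\qquad\text{and}\qquad G=Q_n^-[A].
$$

Both have $\|G\|_*=O(\ell)$, so $\epsilon^{-1}\mathcal AG\equiv0$. Expand (14) by Taylor's formula. In the first case the order-$\epsilon$ terms containing $\tilde A$ multiply a lattice gradient, and we sum them by parts. Up to $O(\epsilon/\ell)$, the two expressions for $\mathcal AG$ are

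$$
\tfrac12Q^+_{n+1}[A]+\tfrac12Q^+_{n-1}[A]-Q_n^+[A]\qquad\text{and}\qquad-2Q^-_{n+1}[A]+2Q^-_{n-1}[A]-Q^-_n[A'],\tag{15}
$$

plus remainders of three types. Each type is $\simeq0$:

(a) Terms $Q_k^\pm[A'']$. Recall that $\ell^{-2}=\epsilon$. Lemma 3 with $\rho=p-r$ reduces these terms to multiples of $Q_0^+[A'']$. By (14),
$$\epsilon^{-1}\mathcal AQ_0^+[A']=\epsilon^{-1}\big(Q_1^+[A'']-Q_0^+[A'']\big)+O(\ell^{-1}).$$
The density of $Q_1^+$ is orthogonal to $e$, so Lemma 3 removes it.

(b) Terms $\epsilon\sum_xA(x)\rho_x$, with $\rho$ a local homogeneous cubic. Lemma 3 removes the Wick part of degree three. The remaining part of $\rho$ is linear. Since $\psi$ is even, the odd part of its contribution is a multiple of $\epsilon J_\psi$, up to $O(\epsilon/\ell)$.

(c) Terms $\epsilon B_K(r^2,\rho)$, with $\rho$ the density of $\sum\eta_j\eta_{j+n}$. They come from $\mathcal A_1\tilde A$. Applying Lemma 3 to each factor in turn gives a multiple of $\epsilon B_K(e,e)$, which is even.

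Thus both expressions in (15) are $\simeq0$. The same holds with $A'$ in place of $A$, since the remainders are then smaller by a factor $\ell^{-1}$. Solving the recursions from $n=0$ gives $Q_n^+[A]\simeq Q_0^+[A]$ and

$$
Q_n^-[A]\simeq\begin{cases}Q_0^-[A],&n\text{ even},\\[2pt]-\frac n4\,Q_0^-[A'],&n\text{ odd}.\end{cases}
$$

For even $i$ and any $k$,

$$
\sum_xA(x)\,\eta_{2x+i}\,\eta_{2x+k}=\tfrac12\big(Q^+_{k-i}+Q^-_{k-i}\big)\big[A_{-(i+k)/4}\big].
$$

Expand the shift and use the relations just found. For fixed $k$, the right side is then $\simeq$ an affine function of $i$. The weights $w=\Delta m$ annihilate affine functions, so $W\simeq0$.

To find $c_0$, pair with the admissible family $F$. On one side, $\langle J_\psi,F\rangle\to\int\psi\phi_0$, which is positive unless $\psi=0$. On the other side, the coefficient of $d_x$ in $A(x)$ is $O(\ell^{-5/2})$. Removing it changes $W$ by $o(\epsilon)$ and makes each summand odd under $R_x$. Then (11) gives

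$$
\epsilon^{-1}\langle W,F\rangle=\epsilon^{-1}\,\mathbb E\big[d_0^2\,y_0\,A(0)\,Y_0\big]+o(1)\to-4g\alpha\int\psi\phi_0 .
$$

Hence $c_0=-4g\alpha$. ∎

*Proof of (i).* Let $v$ be the odd part of $u/|u|$. Then $v$ is admissible, $|v|\le1$, and $|u|=\langle\mathcal J,v\rangle$. Take $\psi$ as in Lemma 4. Take also an even $\hat\psi_1\ge0$, smooth and compactly supported, that equals $1/\sigma$ near $0$. Decompose

$$
\mathcal J=(\mathcal J-\sigma J_{\psi_1})+sJ_{\psi_1}+\Lambda J_{\psi_1-\psi}+\Lambda J_\psi .
$$

Replacing $r$ by $f$ in $J_{\psi_1}$ costs $o(1)$. The first term is then a bilinear form in $p$ and $f$ with symbol $\sqrt\ell\,[\cos(k/2)-\sigma\hat\psi_1(\ell k)]$. This symbol is divisible by $\hat w$. So the first term equals $\epsilon^{-1}\sum d_xZ_x$, where $Z_x$ is linear in the forces, has coefficients $O(\ell^{-1/2})$, and satisfies

$$
\tfrac12\,\mathbb EZ_0^2\to\int\frac{dk}{2\pi}\,\frac{(1-\sigma\hat\psi_1)^2}{bk^4}.
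$$

By Lemma 4, the last term is $\equiv-8\alpha\,\epsilon^{-1}W$, and only the odd part of $W$ matters. The first and last terms together are therefore $\equiv\epsilon^{-1}\sum d_xZ'_x$, with

$$
Z'_x=Z_x-8\alpha\big[y^p_xA^p(x)+y^r_xA^r(x)\big],\qquad \tfrac12\,\mathbb EZ_0'^2=\tfrac12\,\mathbb EZ_0^2+\Lambda\|\psi\|_2^2+o(1).
$$

As before, we may drop the dependence of $A^p(x)$ on $d_x$. Apply (7) and the Cauchy-Schwarz inequality, and then let $\psi\to\psi_1$ in $L^2$. The result is

$$
\limsup|u|^2\le\int\frac{dk}{2\pi}\left[\sigma\hat\psi_1^2+\frac{(1-\sigma\hat\psi_1)^2}{bk^4}\right].
$$

Finally, let $\hat\psi_1$ approach $(\sigma+bk^4)^{-1}$ by cutting off near $0$ and near infinity. By dominated convergence the right side tends to $\mathcal I(s)$. ∎

*Proof of (iii).* The function $c_T$ is a stationary autocorrelation, so $c_T(\tau)=\int_0^\infty\cos(\omega\tau)\,\lambda_T(d\omega)$ for a positive measure $\lambda_T$. By (i) and (ii),

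$$
\int\frac{s}{s^2+\omega^2}\,\lambda_T(d\omega)\to\mathcal I(s)\qquad\text{for all }s>0.
$$

The functions $(1+\omega^2)/(s^2+\omega^2)$ span a dense subspace of $C[0,\infty]$. Hence the finite measures $\lambda_T/(1+\omega^2)$ converge weakly on $[0,\infty]$. Their limit has no mass at infinity, because $\mathcal I(s)/s\to0$ as $s\to\infty$. It is therefore the corresponding measure for $c$. For the stated $\varphi$, the function $\int_0^\tau\varphi(t)\cos\omega t\,dt$ is continuous and $O(\omega^{-2})$, which gives the claim. ∎

In summary, we have proved that a cubic term in the potential multiplies the power-law decay of the heat current correlation by an exponential, in the limit of low temperature and weak conservative collisions. The rate is $32g\alpha^2T\gamma$. The Green-Kubo integral then has a plateau of height proportional to $\gamma^{-1}(\alpha^2T)^{-3/4}$, whereas for symmetric potentials it keeps growing. In this limit, the rapid decay reported in [2] is an exact consequence of thermal expansion, and its dependence on the degree of asymmetry is explicit.

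One task that remains is to treat nearest-neighbor momentum exchanges. They damp long waves at a rate of order $k^2$ rather than $k^4$, and the relaxation rate of the cloud in (5) then diverges at small $q$. Cutting off this divergence suggests a decay rate of order $\gamma(\alpha^2T)^{2/3}$, but we have not proved it. A harder task is the lattice without noise, where the relaxation of the thermal phonons must itself be derived from the Hamiltonian dynamics.

---

[1] O. Narayan and S. Ramaswamy, Phys. Rev. Lett. **89**, 200601 (2002); H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012); H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[2] S. Chen, Y. Zhang, J. Wang, and H. Zhao, arXiv:1204.5933; see also arXiv:1511.00292, and Y. Zhong, Y. Zhang, J. Wang, and H. Zhao, Phys. Rev. E **85**, 060102 (2012).

[3] L. Wang, B. Hu, and B. Li, Phys. Rev. E **88**, 052112 (2013); S. G. Das, A. Dhar, and O. Narayan, J. Stat. Phys. **154**, 204 (2014).

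[4] S. Lepri, R. Livi, and A. Politi, Phys. Rev. Lett. **125**, 040604 (2020); for a review, see arXiv:2602.15512.

[5] A. Iacobucci, F. Legoll, S. Olla, and G. Stoltz, J. Stat. Phys. **140**, 336 (2010).

[6] G. Basile, C. Bernardin, and S. Olla, Commun. Math. Phys. **287**, 67 (2009); C. Bernardin and P. Gonçalves, Commun. Math. Phys. **325**, 291 (2014).

[7] J. Lukkarinen and H. Spohn, Commun. Pure Appl. Math. **61**, 1753 (2008).

[8] C. Bernardin, P. Gonçalves, M. Jara, and M. Simon, arXiv:1703.06711.

[9] K. Hayashi and S. Olla, arXiv:2510.12922.

[10] T. Grava, A. Maspero, G. Mazzuca, and A. Ponno, arXiv:2001.08070.

[11] A. Akhiezer, J. Phys. (USSR) **1**, 277 (1939); T. O. Woodruff and H. Ehrenreich, Phys. Rev. **123**, 1553 (1961).

[12] G. R. Lee-Dadswell, B. G. Nickel, and C. G. Gray, arXiv:0710.1066.

[13] C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004). For bilinear test functions in Hamiltonian systems, see B. Doyon, arXiv:1912.01551.

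[14] R. Killip, M. Vişan, and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018).

[15] H. Flaschka, Phys. Rev. B **9**, 1924 (1974).

[16] C. Bernardin and G. Stoltz, Nonlinearity **25**, 1099 (2012).

[17] A. B. Zamolodchikov, arXiv:hep-th/0401146.
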